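\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{result}{Result}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\Large\scshape Random matrices with independent entries:\\ a short proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bose, Saha, Sen and Sen proved that a symmetric matrix with independent entries has an
almost sure limiting spectral distribution when the even moments of its truncated entries,
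multiplied by the dimension, approach suitable profiles. They also determined when the
limit is semi-circular.

We give a short proof of the whole theorem. Its combinatorial part is one linear identity
modulo $2$: a contributing circuit is a relabelling of the path that records the parities
of its edge counts. The moment formula in terms of special symmetric partitions,
Carleman's condition and the Catalan numbers all follow, with no enumeration of trees and
no induction on words. The proof also gives almost sure convergence for the untruncated
matrix when the truncation error is only assumed to vanish in probability.
\end{abstract}

\noindent\textbf{Key words and phrases.} Limiting spectral distribution, Wigner matrix,
exploding moments, special symmetric partition, parity, semi-circular distribution.

\smallskip
\noindent\textbf{AMS 2020 Subject Classifications.} Primary 60B20; Secondary 60B10, 05A18.

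\section{Introduction}\label{sec:intro}

For a real symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, write
\[
\mu_A=\frac1n\sum_{i=1}^n\delta_{\lambda_i}
\]
for its \emph{empirical spectral distribution} (ESD). When $A$ is random, the mean of
$\mu_A$ is called the expected ESD (EESD). A non-random weak limit of $\mu_{A_n}$ is called
the \emph{limiting spectral distribution} (LSD) of $\{A_n\}$.

Throughout, $W_n=(x_{ij})$ is a real symmetric $n\times n$ matrix whose entries on and above
the diagonal are independent. Their laws may depend on $i$, $j$ and $n$, and nothing is assumed
about the dependence between different $n$. We write $\beta_k(\mu)$ for the $k$th moment
of $\mu$, and $NC_2(2k)$ for the set of non-crossing pair-partitions of $\{1,\dots,2k\}$.
Three earlier results give the context. Our proof uses none of them.

\begin{result}\label{res:wigner}
(\cite{Wigner}; see \cite[Chapter 2]{BS}.) If the $x_{ij}$ are i.i.d.\ with a fixed law of
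mean $0$ and variance $1$, then the almost sure LSD of $W_n/\sqrt n$ is the semi-circular law
of variance $1$.
\end{result}

The semi-circular law of variance $c$ is symmetric, and its $2k$th moment is
$c^k|NC_2(2k)|$. We allow $c=0$, which gives $\delta_0$. Other limits arise when all even
moments of the entries are of order $1/n$, as they are for sparse random graphs
\cite{BG,KSV}.

\begin{result}\label{res:zak}
(\cite{Zak}; see also \cite{Ryan,Male,BGM}.) Let the $x_{ij}$ be i.i.d.\ and centred for each
$n$, with $n\E[x_{ij}^{2k}]\to C_{2k}$ for all $k$. Then $n^{-1}\E\Tr W_n^k$ converges to a sum
over the closed walks of length $k$ on trees, taken up to relabelling. An edge crossed $m$
times contributes a factor $C_m$ to the weight of a walk.
\end{result}

Bose, Saha, Sen and Sen \cite{BSSS} allowed the moments to vary with the position of the
entry, as Zhu \cite{Zhu} had done for the variances. They described the limit by a class
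$SS(2k)$ of partitions, recalled in Definition \ref{def:ss}. The two descriptions are
connected as follows.

\begin{result}\label{res:pernici}
(\cite{BSSS}, \cite[Section III]{Pernici}; see also \cite{AHM}.) The closed walks of length
$2k$ on trees, taken up to relabelling, are in bijection with $SS(2k)$.
\end{result}

Our purpose is to give a simpler proof of the main theorem of \cite{BSSS}. The original
proof finds the contributing partitions through a long analysis of words. A shorter proof can
be assembled from the tree count behind Result \ref{res:zak}, but one must then pass from
trees back to partitions, in terms of which the growth hypothesis and the moments are stated.

We avoid both steps. Given a partition of the steps of a circuit, record at each time which
blocks have been used an odd number of times. This defines a path in $\{0,1\}^b$, where $b$
is the number of blocks. Every contributing circuit is a copy of this path, by linear
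independence modulo $2$. The definition of $SS(2k)$ says exactly that the path is closed and
repeats its edges as the partition prescribes.

The device comes from the classical embedding of a tree in a cube (see \cite{Djokovic}); we
have not seen it used for this problem. The rest of the plan is known. Discarding circuits
with too few vertices goes back to Wigner. Obtaining almost sure convergence from a rank bound
and bounded differences is the method of Guntuboyina and Leeb \cite{GL} and of Bordenave,
Caputo and Chafa\"{\i} \cite{BCC}. The fourth moment test for the semi-circular law is taken
from \cite{BSSS}.

Section \ref{sec:main} states the theorem and its i.i.d.\ corollary. Section
\ref{sec:circuits} contains the parity argument, and Section \ref{sec:proofs} completes the
proofs. Section \ref{sec:discussion} compares the argument with the earlier ones and explains
our conventions.

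\section{Main results}\label{sec:main}

Put $[k]=\{1,\dots,k\}$, and let $\mathcal P(k)$ be the set of its partitions. For
$\sigma\in\mathcal P(k)$ we always denote the blocks by $V_1,\dots,V_b$, numbered so that
their least elements satisfy $i_1<\dots<i_b$. We set $i_0=0$. For a sequence $\{c_r\}$, put
$c_\sigma=\prod_{a=1}^b c_{|V_a|}$.

\begin{definition}\label{def:ss}
A partition $\sigma\in\mathcal P(k)$ is \emph{special symmetric}, written $\sigma\in SS(k)$, if
\begin{enumerate}
\item[(i)] all its blocks have even size, and
\item[(ii)] whenever $s<t$ lie in one block, every other block has an even number of elements
between $s$ and $t$.
\end{enumerate}
\end{definition}

This is Pernici's form \cite{Pernici} of the definition in \cite{BSSS}; see Section
\ref{sec:conventions}. By (i), $SS(k)$ is empty for odd $k$. Two pairs cross precisely when
one has a single element between the elements of the other. So the pair-partitions in
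$SS(2k)$ are exactly those in $NC_2(2k)$.

For $a\in[b]$, let $a^-$ be the largest $r$ such that $V_r$ has an odd number of elements
smaller than $i_a$, and let $a^-=0$ if there is no such $r$. Note that $a^-<a$.

\medskip
\noindent\textbf{Assumption A.} There are levels $t_n\in[0,\infty]$ and bounded, symmetric,
Riemann integrable functions $g_{2k,n}$ on $[0,1]^2$ such that the truncated entries
$y_{ij}=x_{ij}\one\{|x_{ij}|\le t_n\}$ have the following properties.
\begin{enumerate}
\item[(i)] For all $k\ge1$,
\begin{align}
&n\,\E[y_{ij}^{2k}]=g_{2k,n}(i/n,j/n)\qquad(1\le i\le j\le n),\label{eq:even}\\
&n^{\alpha}\max_{i,j}\big|\E[y_{ij}^{2k-1}]\big|\to0\qquad\text{for every }\alpha<1.\label{eq:odd}
\end{align}
\item[(ii)] For each $k$, $g_{2k,n}$ has a uniform limit $g_{2k}$ as $n\to\infty$.
\item[(iii)] With $M_{2k}=\sup|g_{2k}|$ and $M_{2k-1}=0$, the numbers
$\alpha_{2k}=\sum_{\sigma\in\mathcal P(2k)}M_\sigma$ satisfy
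$\sum_k\alpha_{2k}^{-1/(2k)}=\infty$. (A negative power of $0$ is read as $\infty$.)
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose Assumption A holds, and let $Z_n=(y_{ij})$.
\begin{enumerate}
\item[(a)] Almost surely, the ESD of $Z_n$ converges weakly to a non-random symmetric law
$\mu'$. It is the only law with the moments
\begin{equation}\label{eq:moments}
\beta_k(\mu')=\sum_{\sigma\in SS(k)}I(\sigma),\qquad
I(\sigma)=\int_{[0,1]^{b+1}}\prod_{a=1}^b g_{|V_a|}(u_{a^-},u_a)\,du_0\cdots du_b .
\end{equation}
\item[(b)] The ESD of $W_n$ also converges weakly to $\mu'$ almost surely, provided that
\begin{equation}\label{eq:trunc}
\frac1n\sum_{i,j}x_{ij}^2\,\one\{|x_{ij}|>t_n\}\to0\quad\text{in probability}.
\end{equation}
\item[(c)] The law $\mu'$ is semi-circular if and only if $g_{2k}=0$ a.e.\ for every $k>1$ and
the function $f(u)=\int_0^1g_2(u,v)\,dv$ is a.e.\ constant.
\end{enumerate}
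\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{BSSS}, with the moments written out. Part (b) is stronger than the
original, where almost sure convergence of the ESD requires \eqref{eq:trunc} to hold almost
surely. The absolute value in \eqref{eq:odd} and the qualification ``a.e.'' in (c) are left
implicit in \cite{BSSS}. Section \ref{sec:conventions} shows that both are necessary.
\end{remark}

\begin{cor}\label{cor:iid}
Let the entries be i.i.d.\ for each $n$. Suppose that the $y_{ij}$ have finite moments, that
\eqref{eq:odd} holds, and that $n\E[y_{11}^{2k}]\to C_{2k}$ for all $k$. Suppose also that
$0,C_2,0,C_4,\dots$ are the cumulants of a law whose moments satisfy Carleman's condition.
Then the conclusions of Theorem \ref{thm:main} hold with $g_{2k}\equiv C_{2k}$, and
$\beta_k(\mu')=\sum_{\sigma\in SS(k)}C_\sigma$.
\end{cor}

\section{Circuits, words and parity}\label{sec:circuits}

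A \emph{path} is a sequence $w(0),\dots,w(k)$ in some set. It is \emph{closed} if $w(k)=w(0)$.
Its $t$th step uses the \emph{edge} $\{w(t-1),w(t)\}$, which may be a single point. The
\emph{word} of $w$ is the partition of $[k]$ in which two steps share a block exactly when
they use the same edge. A \emph{relabelling} of $w$ is a path $\phi\circ w$, where $\phi$ is
one-to-one on the values of $w$. Relabelling changes neither the word nor closedness. A
\emph{circuit} is a closed path in $[n]$, and $\Pi(\sigma)$ denotes the set of circuits with
word $\sigma$.

Fix $\sigma\in\mathcal P(k)$. A path can reach a new value only along an edge that it has not
used before. Hence
\begin{equation}\label{eq:new}
\text{a path with word $\sigma$ can take a new value only at the times } i_0,i_1,\dots,i_b .
\end{equation}
In particular it takes at most $b+1$ values. Let $\Pi^*(\sigma)$ consist of the circuits in
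$\Pi(\sigma)$ that take exactly $b+1$ values.

\begin{definition}
The \emph{parity path} of $\sigma$ is the path $p$ in $\F_2^{\,b}$ with coordinates
\[
p_a(t)=\big|V_a\cap[t]\big|\bmod 2\qquad(a\in[b],\ 0\le t\le k).
\]
\end{definition}

For instance, $\{\{1,4,5,8\},\{2,3,6,7\}\}$ has the parity path
$00,10,11,10,00,10,11,10,00$, whose word is the partition we started from. The parity path of
$\{\{1,3\},\{2,4\}\}$ is $00,10,11,01,00$. It uses four different edges, so it has a different
word.

\begin{lemma}\label{lem:ss}
We have $\sigma\in SS(k)$ if and only if $p$ is closed and has word $\sigma$.
\end{lemma}

\begin{proof}
Condition (i) of Definition \ref{def:ss} says that $p(k)=p(0)$. A step in $V_a$ changes
coordinate $a$ and no other, so steps in different blocks use different edges. Two steps $s<t$
in $V_a$ use the same edge exactly when $p(s)$ and $p(t)$ agree outside coordinate $a$. This is
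condition (ii).
\end{proof}

\begin{lemma}\label{lem:parity}
Every $\pi\in\Pi^*(\sigma)$ is a relabelling of $p$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\F_2^{\,n}$, and put
$d_a=e_{\pi(i_a-1)}+e_{\pi(i_a)}$. Each step in $V_a$, in either direction, adds $d_a$ to
$e_{\pi(\cdot)}$. Therefore
\begin{equation}\label{eq:parity}
e_{\pi(t)}=e_{\pi(0)}+\sum_{a=1}^b p_a(t)\,d_a\qquad(0\le t\le k).
\end{equation}
Since $\pi$ takes $b+1$ values, \eqref{eq:new} forces $\pi(i_a)$ to be new for every $a$. So
$e_{\pi(i_a)}$ occurs in $d_a$ and in none of $d_1,\dots,d_{a-1}$. The $d_a$ are thus linearly
independent, and \eqref{eq:parity} shows that $\pi(s)=\pi(t)$ if and only if $p(s)=p(t)$.
\end{proof}

\begin{cor}\label{cor:count}
If $\sigma\notin SS(k)$, then $\Pi^*(\sigma)$ is empty. If $\sigma\in SS(k)$, then setting
$j_a=\pi(i_a)$ gives a bijection from $\Pi^*(\sigma)$ onto the tuples $(j_0,\dots,j_b)$ of
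distinct elements of $[n]$, and the steps in $V_a$ use the edge $\{j_{a^-},j_a\}$.
\end{cor}

\begin{proof}
The first claim follows from the two lemmas. Let $\sigma\in SS(k)$. Call the position of the
last non-zero coordinate of a vector its height, the zero vector having height $0$. Then
$p(i_a)$ has height $a$, so $p(i_0),\dots,p(i_b)$ are distinct. By Lemma \ref{lem:ss} and
\eqref{eq:new}, they are all the values of $p$. By the two lemmas, $\Pi^*(\sigma)$ is the set of
all relabellings of $p$ with values in $[n]$, which gives the bijection. Finally, $p(i_a-1)$ has
height $a^-$ by the definition of $a^-$, so it equals $p(i_{a^-})$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:iid}}\label{sec:proofs}

For a law $\nu$ and $\Im z>0$, let $s_\nu(z)=\int(x-z)^{-1}\,d\nu(x)$. We write $s_A$ for
$s_{\mu_A}$. The following three textbook facts will be used.
\begin{enumerate}
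\item[(F1)] \emph{Method of moments} \cite[Appendix B]{BS}. If $\beta_k(\nu_n)\to\gamma_k\in\mathbb R$
for all $k$, and $\sum_k\gamma_{2k}^{-1/(2k)}=\infty$, then exactly one law has the moments
$\gamma_k$, and $\nu_n$ converges weakly to it.
\item[(F2)] \emph{Continuity theorem} \cite[Theorem 2.4.4]{AGZ}. Laws $\nu_n$ converge weakly to
a law $\nu$ if and only if $s_{\nu_n}(z)\to s_\nu(z)$ whenever $\Im z>0$.
\item[(F3)] \emph{Bounded differences} \cite{McD}. Let $X$ be a real measurable function of $n$
independent random vectors which changes by at most $c$ when any one of them is altered. Then
$\mathbb P(|X-\E X|\ge\varepsilon)\le2\exp(-2\varepsilon^2/(nc^2))$.
\end{enumerate}

\begin{lemma}\label{lem:resolvent}
Let $\eta=\Im z>0$.
\begin{enumerate}
\item[(i)] For real symmetric $n\times n$ matrices $A$ and $B$,
\begin{equation}\label{eq:resolvent}
|s_A(z)-s_B(z)|\le\min\bigg\{\frac{2\rank(A-B)}{n\eta},\
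\frac1{\eta^2}\Big(\frac1n\Tr(A-B)^2\Big)^{1/2}\bigg\}.
\end{equation}
\item[(ii)] Let $A_n$ be real symmetric and $n\times n$, with independent entries on and above
the diagonal. If $\nu$ is a law and $\E s_{A_n}\to s_\nu$ pointwise, then $\mu_{A_n}\to\nu$
weakly almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side is $n^{-1}|\Tr D|$, where
\[
D=(A-z)^{-1}-(B-z)^{-1}=(A-z)^{-1}(B-A)(B-z)^{-1}.
\]
Both resolvents have operator norm at most $1/\eta$. So $\|D\|\le2/\eta$ and
$\rank D=\rank(A-B)$, and the Hilbert--Schmidt norm satisfies $\|D\|_2\le\eta^{-2}\|A-B\|_2$.
Now use $|\Tr D|\le\|D\|\rank D$ and $|\Tr D|\le\sqrt n\,\|D\|_2$.

(ii) The $n$ vectors $(A_n(i,j))_{j\ge i}$ are independent. Altering one of them affects one
row and one column, which is a change of rank at most $2$. By (i), (F3) applies to the real and
imaginary parts of $s_{A_n}(z)$ with $c=4/(n\eta)$. The resulting bound
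$2\exp(-n\eta^2\varepsilon^2/8)$ is summable. By the Borel--Cantelli lemma, almost surely
$s_{A_n}(z)\to s_\nu(z)$ for all $z$ in a countable dense subset of the upper half-plane. The
derivatives of these functions are bounded by $(\Im z)^{-2}$, so the convergence extends to
every $z$. Apply (F2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For $u,v\in(0,1]$, put $h_{2k,n}(u,v)=n\E[y_{ij}^{2k}]$, where $i=\lceil nu\rceil$ and
$j=\lceil nv\rceil$. As a uniform limit, $g_{2k}$ is bounded and Riemann integrable, hence
continuous a.e. So \eqref{eq:even} and Assumption A(ii) give
\begin{equation}\label{eq:h}
\sup_{n,u,v}h_{2k,n}(u,v)<\infty\qquad\text{and}\qquad h_{2k,n}\to g_{2k}\ \text{ a.e.}
\end{equation}
In particular $g_{2k}\ge0$ a.e.

\medskip
\noindent\textbf{Step 1: the expected moments.} Fix $k\ge1$. Expand the trace and sort the
circuits by their words. By independence,
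\begin{equation}\label{eq:trace}
\frac1n\E\Tr Z_n^k=\sum_{\sigma\in\mathcal P(k)}\ \frac1n\sum_{\pi\in\Pi(\sigma)}\
\prod_{a=1}^b\E\Big[y_{\pi(i_a-1)\,\pi(i_a)}^{|V_a|}\Big].
\end{equation}
By \eqref{eq:odd} and \eqref{eq:h}, each factor is $O(n^{-1+1/(2k)})$, uniformly in $\pi$.
Since $b\le k$, each product is $O(n^{-b+1/2})$. At most $b^kn^b$ circuits take $b$ values or
fewer. Hence replacing $\Pi(\sigma)$ by $\Pi^*(\sigma)$ changes \eqref{eq:trace} by
$O(n^{-1/2})$.

By Corollary \ref{cor:count}, only the $\sigma\in SS(k)$ remain. Such a $\sigma$ contributes
\[
\frac1{n^{b+1}}\sum_{j_0,\dots,j_b\text{ distinct}}\ \prod_{a=1}^b n\,\E\Big[y_{j_{a^-}j_a}^{|V_a|}\Big]
=\int_{D_n}\prod_{a=1}^b h_{|V_a|,n}(u_{a^-},u_a)\,du_0\cdots du_b ,
\]
where $D_n\subset(0,1]^{b+1}$ is the set on which $\lceil nu_0\rceil,\dots,\lceil nu_b\rceil$
are distinct. The measure of $D_n$ tends to $1$, so by \eqref{eq:h} and bounded convergence the
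integral tends to $I(\sigma)$. Thus the $k$th moment of the EESD of $Z_n$ converges to
$\gamma_k=\sum_{\sigma\in SS(k)}I(\sigma)$.

\medskip
\noindent\textbf{Step 2: parts (a) and (b).} We have $0\le I(\sigma)\le M_\sigma$ and
$SS(2k)\subset\mathcal P(2k)$, so $0\le\gamma_{2k}\le\alpha_{2k}$. By Assumption A(iii) and
(F1), the EESD of $Z_n$ converges weakly to the unique law $\mu'$ with moments $\gamma_k$. The
odd moments vanish, so uniqueness makes $\mu'$ symmetric. By (F2), $\E s_{Z_n}\to s_{\mu'}$, and
Lemma \ref{lem:resolvent}(ii) gives (a).

The left side of \eqref{eq:trunc} is $n^{-1}\Tr(W_n-Z_n)^2$. If \eqref{eq:trunc} holds, then
\eqref{eq:resolvent} shows that $s_{W_n}(z)-s_{Z_n}(z)\to0$ in probability. This difference is
bounded by $2/\Im z$, so $\E s_{W_n}\to s_{\mu'}$ as well. Lemma \ref{lem:resolvent}(ii),
applied to $W_n$, gives (b).

\medskip
\noindent\textbf{Step 3: part (c).} Put $c=\gamma_2=\int_0^1f$. The set $SS(4)$ consists of the
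one-block partition and the two non-crossing pair-partitions. So
$\gamma_4=\iint g_4+2\int f^2$, that is,
\[
\gamma_4-2c^2=\iint g_4+2\int(f-c)^2 .
\]
If $\mu'$ is semi-circular, the left side is $0$. Then $g_4=0$ and $f=c$ a.e. For $k>1$, the
Cauchy--Schwarz inequality gives $h_{2k,n}^2\le h_{4,n}\,h_{4k-4,n}$, and letting $n\to\infty$
shows that $g_{2k}=0$ a.e.

Conversely, suppose that $f=c$ a.e.\ and that $g_{2k}=0$ a.e.\ for all $k>1$. Then only the
pair-partitions in $SS(2k)$ contribute to $\gamma_{2k}$, and these form $NC_2(2k)$. For such a
$\sigma$, integrate out $u_k,u_{k-1},\dots,u_1$ in this order. Because $a^-<a$, each variable
occurs in a single factor when its turn comes, and it yields $c$. So $I(\sigma)=c^k$ and
$\gamma_{2k}=c^k|NC_2(2k)|$. Hence $\mu'$ is the semi-circular law of variance $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:iid}}]
Take $g_{2k,n}\equiv n\E[y_{11}^{2k}]$, so that $g_{2k}\equiv M_{2k}=C_{2k}$. By the
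moment--cumulant formula, $\alpha_{2k}$ is the $2k$th moment of the law in the statement. So
Assumption A holds, and $I(\sigma)=C_\sigma$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Results \ref{res:zak} and \ref{res:pernici}: comparison with earlier proofs}

The proof in \cite{BSSS} identifies the contributing words by deleting letters one at a time
(Lemmas 3.1--3.3 there). It also centres the entries, counts matched quadruples of circuits,
and uses the $d_2$ metric. None of these steps occurs above.

The shortest proof we could assemble from the literature is different. It adapts the tree
count of \cite{Zak,Male,BGM} to a profile and adds the concentration bound of \cite{GL,BCC}.
Since it indexes the limit by walks on trees, it needs four combinatorial arguments:
\begin{enumerate}
\item[(1)] the surviving walks run on trees, and they cross each edge an even number of times;
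\item[(2)] distinct walks have distinct words, so that Assumption A(iii) bounds the moments;
\item[(3)] the walks that cross each edge twice are counted by the Catalan numbers;
\item[(4)] both directions of Result \ref{res:pernici}, if the moments are to be expressed
through $SS(2k)$.
\end{enumerate}
Identity \eqref{eq:parity} replaces all four. Items (1) and (4) become Corollary
\ref{cor:count}. As the limit is indexed by partitions from the start, (2) reduces to the
inclusion $SS(2k)\subset\mathcal P(2k)$, and (3) to the definition of a crossing. On the
analytic side, that route relies on eigenvalue interlacing and the Hoffman--Wielandt
inequality, and the standard resolvent estimate \eqref{eq:resolvent} does the work of both.
The bound for the discarded circuits is the same in the two proofs.

\subsection{Conventions in the statement}\label{sec:conventions}

\noindent\textbf{(a) The class $SS(k)$.} The definition in \cite{BSSS} imposes our condition
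(ii) for successive elements of a block, which is equivalent to (ii). It has two further
clauses: the elements counted in (ii) are split equally between odd and even positions, and
$V_b$ is a union of intervals of even length. Evenness of all blocks is asserted and used
there. It has to be made part of the definition, since $\{\{1\},\{2\},\{3,4\}\}$ satisfies the
other clauses.

The two further clauses follow from Definition \ref{def:ss}. By (ii), an even number of
integers separates successive elements of a block. So the elements of each block alternate in
parity, which gives the first clause. If $t\in V_a$ with $a<b$, then by (ii) $|V_b\cap[t]|$ has
the parity of $|V_b\cap[i_a]|=0$. Together with the evenness of $|V_b|$, this gives the second.

\medskip
\noindent\textbf{(b) Symmetry of the profiles.} Condition \eqref{eq:even} involves only
arguments $u\le v$. Replacing $g_{2k,n}(u,v)$ by $g_{2k,n}(u\wedge v,u\vee v)$ preserves all the
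other requirements, so assuming symmetry loses nothing.

\medskip
\noindent\textbf{(c) The absolute value in \eqref{eq:odd}.} Take $t_n=\infty$. Let $x_{11}$ be
$\pm n^{-1/2}$ with equal probabilities, and let all other entries equal $-n^{-1/2}$. Then
$\max_{i,j}\E[x_{ij}^{2k-1}]=0$, $g_2\equiv1$, and $g_{2k}\equiv0$ for $k>1$. But $W_n$ has rank
at most $2$, so its LSD is $\delta_0$. Independent symmetric entries $\pm n^{-1/2}$ have the
same profiles and a different LSD. So without the absolute value the profiles would not
determine the limit.

\medskip
\noindent\textbf{(d) Null sets in Theorem \ref{thm:main}(c).} For independent symmetric entries
$\pm n^{-1/2}$, we may redefine $g_{4,n}$ and $g_4$ to be $1$ at a single point $(u,u)$ with $u$
irrational. The matrices are unchanged, and Assumption A still holds because
$\alpha_{2k}\le(2k)^{2k}$. So the criterion can only hold almost everywhere. For continuous
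profiles it is a pointwise statement.

\subsection{Band matrices}

The proof uses parts (i) and (ii) of Assumption A only through \eqref{eq:odd} and
\eqref{eq:h}. These survive when $x_{ij}$ is multiplied by $\one\{|i-j|\le m_n\}$ with
$m_n/n\to\theta$, although uniform convergence of the profiles may be lost. Theorem
\ref{thm:main} therefore holds for such band matrices, with $g_{2k}(u,v)$ replaced by
$g_{2k}(u,v)\one\{|u-v|\le\theta\}$. The same applies to periodic bands. Both cases are treated
in \cite[Section 5.7]{BSSS} by going through the proof again.

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni.
\emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{AHM} L. Avena, R.~S. Hazra and N. Malhotra.
Limiting spectra of inhomogeneous random graphs. arXiv:2312.02805.

\bibitem{BS} Z. Bai and J.~W. Silverstein.
\emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edition. Springer, 2010.

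\bibitem{BG} M. Bauer and O. Golinelli.
Random incidence matrices: moments of the spectral density.
\emph{J. Stat. Phys.} 103 (2001), 301--337.

\bibitem{BGM} F. Benaych-Georges, A. Guionnet and C. Male.
Central limit theorems for linear statistics of heavy tailed random matrices.
\emph{Comm. Math. Phys.} 329 (2014), 641--686.

\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"{\i}.
Spectrum of non-Hermitian heavy tailed random matrices.
\emph{Comm. Math. Phys.} 307 (2011), 513--560.

\bibitem{BSSS} A. Bose, K. Saha, A. Sen and P. Sen.
Random matrices with independent entries: beyond non-crossing partitions.
\emph{Random Matrices Theory Appl.} 11 (2022), 2250021.
Numbering here follows arXiv:2103.09443.

\bibitem{Djokovic} D.~\v{Z}. Djokovi\'c.
Distance-preserving subgraphs of hypercubes.
\emph{J. Combin. Theory Ser. B} 14 (1973), 263--267.

\bibitem{GL} A. Guntuboyina and H. Leeb.
Concentration of the spectral measure of large Wishart matrices with dependent entries.
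\emph{Electron. Commun. Probab.} 14 (2009), 334--342.

\bibitem{KSV} O. Khorunzhy, M. Shcherbina and V. Vengerovsky.
Eigenvalue distribution of large weighted random graphs.
\emph{J. Math. Phys.} 45 (2004), 1648--1672.

\bibitem{Male} C. Male.
The limiting distributions of large heavy Wigner and arbitrary random matrices.
\emph{J. Funct. Anal.} 272 (2017), 1--46.

\bibitem{McD} C. McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press, 1989.

\bibitem{Pernici} M. Pernici.
Noncrossing partition flow and random matrix models. arXiv:2106.02655.

\bibitem{Ryan} {\O}. Ryan.
On the limit distributions of random matrices with independent or free entries.
\emph{Comm. Math. Phys.} 193 (1998), 595--626.

\bibitem{Wigner} E.~P. Wigner.
Characteristic vectors of bordered matrices with infinite dimensions.
\emph{Ann. of Math.} 62 (1955), 548--564.

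\bibitem{Zak} I. Zakharevich.
A generalization of Wigner's law.
\emph{Comm. Math. Phys.} 268 (2006), 403--414.

\bibitem{Zhu} Y. Zhu.
A graphon approach to limiting spectral distributions of Wigner-type matrices.
\emph{Random Structures Algorithms} 56 (2020), 251--279.

\end{thebibliography}
\end{document}
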